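\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Badly approximable vectors on fibers]
{Badly approximable vectors on fibers \\ and exact criteria for winning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L\subset\RR^d$ be any translate of a nonzero rational subspace. We prove that, for any weight, the integer affine forms which are not constant on $L$ satisfy the inequality defining bad approximability on a hyperplane absolute winning subset of $L$. No Diophantine condition on $L$ is needed. It follows that An's theorem on vertical lines holds in every dimension and codimension under a condition that is necessary and sufficient. We also find the exact criterion for the inhomogeneous problem, which is new already in the plane. The alternative ``empty or winning'' for the homogeneous problem extends to all affine subspaces with algebraic direction, but not to all lines.
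\end{abstract}

\maketitle

\section{Introduction}

Fix a weight $\br=(r_1,\ldots,r_d)$, with $r_i>0$ and $\sum r_i=1$.\footnote{Coordinates of weight zero do not affect membership in \eqref{E:def}, so we leave them out.} Writing $\|\cdot\|$ for the distance to $\ZZ$, the set of \emph{$\br$-badly approximable} vectors is
\begin{equation}\label{E:def}
\Bad(\br)=\{x\in\RR^d:\inf_{q\in\NN}\max_{1\le i\le d}q^{r_i}\|qx_i\|>0\}.
\end{equation}
For $1\le k<d$ and $\theta\in\RR^k$, its fiber over $\theta$ is
$$\Bad(\br;\theta)=\{y\in\RR^{d-k}:(\theta,y)\in\Bad(\br)\}.$$
Badziahin, Pollington and Velani \cite{BPV} settled Schmidt's conjecture by studying these fibers for $d=2$. Their result was sharpened as follows.

\begin{theorem}[An \cite{An1}]\label{T:An}
Let $d=2$ and $\theta\in\RR$. If $\inf_{q\in\NN}q^{1/r_1}\|q\theta\|>0$, then $\Bad(\br;\theta)$ is $\frac12$-winning.
\end{theorem}

The hypothesis is exact, because the fiber is empty when it fails \cite{BPV}. To describe later work we use the dual form of \eqref{E:def}. We regard $v=(a_0,a)\in\RR\times\RR^d$ as the affine form $v(x)=a_0+a\cdot x$, and put $H(v)=\max_{1\le i\le d}|a_i|^{1/r_i}$. For a set $\cV$ of integer forms with $a\ne0$, let
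$$\Bad(\br\,|\,\cV)=\{x\in\RR^d:\inf_{v\in\cV}H(v)|v(x)|>0\}.$$
If $\cV$ consists of all such forms, this set is $\Bad(\br)$ (\cite[Appendix A]{Be}). Throughout, $L\subset\RR^d$ is an affine subspace of positive dimension, and $|v|_L$ is the maximum of $|v|$ on a fixed closed ball $K\subset L$ of diameter $1$. Since $|v(x)|\ll_x|v|_L$ for $x\in L$, the set $\Bad(\br)\cap L$ is empty unless
\begin{equation}\label{E:nec}
\inf\{H(v)|v|_L: v\in\ZZ^{d+1},\ a\ne0\}>0.
\end{equation}
The following results are known. Here HAW stands for hyperplane absolute winning, a property which implies $\frac12$-winning (see Section \ref{S:2}).
\begin{itemize}
\item The conclusion of Theorem \ref{T:An} can be improved to HAW (Nesharim and Weiss \cite[Appendix B]{Ne}).
\item $\Bad(\br)$ is winning for $d=2$ (\cite{An2}). For every $d$, it is HAW in $\RR^d$ (\cite{BNY1}) and in analytic nondegenerate curves and manifolds (\cite{BNY2,DS2}).
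\item If $L\subset\RR^2$ is a line of rational slope, then \eqref{E:nec} implies that $\Bad(\br)\cap L$ is winning. For other lines this holds under the stronger condition that $|v|_L\gg H(v)^{-1+\epsilon}$ for some $\epsilon>0$ (An, Beresnevich and Velani \cite{ABV}).
\item For every $d$, this stronger condition implies that $\Bad(\br)\cap L$ is HAW, for $L$ a graph over the coordinates of largest weight (Datta and Shao \cite{DS2}).
\end{itemize}

Thus for $d\ge3$ the known sufficient condition differs from the necessary one by a power of $H(v)$. We close this gap for all fibers by proving a theorem which has no Diophantine hypothesis.

Our results also apply to curved submanifolds of $L$. Let $\Omega\subset\RR^m$ be open. As in \cite{Kl}, a map $f:\Omega\to L$ is \emph{nondegenerate in $L$} if for each $y\in\Omega$ there is an $l$ such that $f$ is $C^l$ near $y$ and its partial derivatives of orders $1,\ldots,l$ at $y$ span the direction of $L$. We say that $Y\subset\RR^d$ is \emph{HAW along $L$} if $f^{-1}(Y)$ is HAW in $\Omega$ for every such $f$. Taking $f$ affine shows that $Y\cap L$ is then HAW in $L$. The main result is the following.

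\begin{theorem}\label{T:main}
Let $L$ be any translate of a nonzero rational subspace of $\RR^d$, and let $\cV_L$ be the set of integer forms that are not constant on $L$. Then $\Bad(\br\,|\,\cV_L)$ is HAW along $L$.
\end{theorem}

For $L=\{\theta\}\times\RR^{d-k}$, the forms outside $\cV_L$ are those with $a\in\ZZ^k\times\{0\}$. This gives at once the extension of Theorem \ref{T:An} to all $d$ and $k$.

\begin{corollary}\label{C:fiber}
For $1\le k<d$ and $\theta\in\RR^k$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Bad(\br;\theta)\ne\emptyset$;
\item[(ii)] $\Bad(\br;\theta)$ is HAW, and hence $\frac12$-winning;
\item[(iii)] $\inf_{a\in\ZZ^k\setminus\{0\}}\|a\cdot\theta\|\max_{1\le i\le k}|a_i|^{1/r_i}>0$.
\end{itemize}
\end{corollary}

In particular, the fibers over $\theta$ for countably many weights have an intersection of full Hausdorff dimension as soon as each of them is nonempty.

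The method gives information even when $\Bad(\br)\cap L=\emptyset$, and this allows us to solve the inhomogeneous problem. For $\gamma\in\RR^d$, let
$$\Bad_\gamma(\br)=\{x\in\RR^d:\inf_{q\in\ZZ\setminus\{0\}}\max_{1\le i\le d}|q|^{r_i}\|qx_i-\gamma_i\|>0\}.$$
If $v$ has a constant value $v(L)$ on $L$, put
$$N_t(v)=\max\{e^t|v(L)|,\ e^{-r_1t}|a_1|,\ldots,e^{-r_dt}|a_d|\}.$$
With $v$ running over the nonzero integer forms constant on $L$, define
$$\kappa(t)=\min_vN_t(v)+\sup_v\frac{\|a\cdot\gamma\|}{N_t(v)}.$$

\begin{theorem}\label{T:inhom}
Let $L$ be as in Theorem \ref{T:main} and let $\gamma\in\RR^d$. If $\inf_{t\ge0}\kappa(t)>0$, then $\Bad_\gamma(\br)$ is HAW along $L$. Otherwise its complement is HAW along $L$, so that $\Bad_\gamma(\br)\cap L$ is not $\alpha$-winning in $L$ for any $\alpha$.
\end{theorem}

\begin{corollary}\label{C:inhom}
Let $d\ge2$, $\theta\in\RR$ and $\gamma\in\RR^d$. Then the set $\{y\in\RR^{d-1}:(\theta,y)\in\Bad_\gamma(\br)\}$ is winning if and only if
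\begin{equation}\label{E:coprime}
\inf_{\substack{p\in\ZZ,\ q\in\NN\\ \gcd(p,q)=1}}\max\{q^{1/r_1}|q\theta-p|,\ \|q\gamma_1\|\}>0.
\end{equation}
\end{corollary}

The inhomogeneous winning property was known in $\RR^d$ (\cite{DS1}), and on vertical lines in $\RR^2$ under the hypothesis of Theorem \ref{T:An} (\cite[Remark 5]{ABV}). Condition \eqref{E:coprime} is strictly weaker than that hypothesis. For example, it holds if $\gamma_1=\frac12$ and $\theta=[0;1,a_2,a_3,\ldots]$ with all $a_n$ even, since every convergent then has an odd denominator. Such a $\theta$ may be a Liouville number.

For an arbitrary $L$, we show that the only obstructions come from the forms which are exceptionally small on all of $L$.

\begin{theorem}\label{T:general}
Let $L$ satisfy \eqref{E:nec}, let $0<\epsilon<1$, and let $\cV_\epsilon$ be the set of integer forms with $a\neq0$ and $|v|_L\ge H(v)^{-1+\epsilon}$. Then $\Bad(\br\,|\,\cV_\epsilon)$ is HAW along $L$.
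\end{theorem}

\begin{corollary}\label{C:alg}
Let $L$ be any translate of a nonzero subspace spanned by vectors with algebraic entries. If \eqref{E:nec} holds, then $\Bad(\br)$ is HAW along $L$. Otherwise $\Bad(\br)\cap L=\emptyset$.
\end{corollary}

Some restriction on the direction is needed here. Proposition \ref{P:example} gives a line on which $\Bad(\frac12,\frac12)$ is neither empty nor dense.

The proofs follow the covolumes of rational subspaces under the diagonal flow. In \cite{An1,BPV}, two dangerous lines cannot coexist because their intersection point would have been excluded earlier. We prove a statement of this kind in every rank. The idea of running the flow backwards comes from \cite{BNY1,BNY2}, and an alternative similar to that in Lemma \ref{L:flat} is used by Wu \cite[Section 4]{Wu}. The new point is to measure each covolume against the smallest one, and to let the margin of safety depend on the earlier excursions into the cusp. Excursions forced by $L$, however deep, then do no harm. We do not use quantitative nondivergence.

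Section \ref{S:2} contains preliminaries on the game. Theorem \ref{T:main} is proved in Sections \ref{S:3}--\ref{S:4}, Theorem \ref{T:inhom} in Section \ref{S:5}, and Theorem \ref{T:general} in Section \ref{S:6}.

\section{Preliminaries on the hyperplane game}\label{S:2}

The hyperplane absolute game \cite{BFKRW} on $\Omega$ has a parameter $\beta\in(0,\frac13)$. First Bob picks a closed ball in $\Omega$. Whenever he has picked a ball of radius $\rho$, Alice removes the $\rho'$-neighborhood of an affine hyperplane, with $\rho'\le\beta\rho$, and Bob picks a closed ball of radius at least $\beta\rho$ in what remains of his ball. A set $Y$ is \emph{HAW in $\Omega$} if, for every $\beta$, Alice can ensure that either the radii do not tend to $0$, or the common point of the balls, called the \emph{outcome}, lies in $Y$.\footnote{Such a set is dense, so this agrees with the definition in \cite{BFKRW}.} We may therefore always assume that the radii tend to $0$.

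Countable intersections of HAW sets are HAW (\cite{BFKRW}), and HAW subsets of $\RR^m$ are $\frac12$-winning for Schmidt's game (\cite[Proposition 2.1]{GY}). Winning sets have full dimension, and any two of them intersect (\cite{Sc1}).

Fix $\beta$ and a map $f=(f_1,\ldots,f_d):\Omega\to L$ which is nondegenerate in $L$. Let $\cF=\{v\circ f:v\in\RR^{d+1}\}$. For a closed ball $B\subset\Omega$, write $|\psi|_B=\max_B|\psi|$. By nondegeneracy, $v\circ f$ vanishes on $B$ only if $v$ vanishes on $L$. Hence $|\cdot|_B$ is a norm on $\cF$, and $|v\circ f|_B\asymp_B|v|_L$.

A \emph{demand} is a pair $(\psi,s)$ with $\psi\in\cF\setminus\{0\}$ and $s>0$. It is \emph{met} if the outcome $y$ satisfies $|\psi(y)|\ge s$. The next proposition is a version of the percentage and potential games of \cite{BFS,FSU}.

\begin{proposition}\label{P:game}
After finitely many moves Alice can reach a ball $B_0$, with $f(B_0)$ of diameter at most $1$, for which there are $c,\sigma,\epsilon_0\in(0,1)$ with the following property. She can continue the game, singling out a subsequence $B_0\supset B_1\supset\cdots$ of Bob's balls, so that
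\begin{equation}\label{E:good}
|\psi|_{B_{n+1}}\ge c|\psi|_{B_n},\qquad |\psi\psi'|_{B_n}\ge c|\psi|_{B_n}|\psi'|_{B_n}\qquad(\psi,\psi'\in\cF).
\end{equation}
Moreover, if on reaching each $B_n$ she makes a countable list of demands with
\begin{equation}\label{E:cost}
\sum_{(\psi,s)}\left(\frac{s}{|\psi|_{B_n}}\right)^\sigma\le\epsilon_0,
\end{equation}
then she can do this in such a way that all the demands are met.
\end{proposition}

We start with a single polynomial. The argument goes back to \cite{Sc2}.

\begin{lemma}\label{L:poly}
For each polynomial $P\ne0$ on $\RR^m$ there is $c_P>0$ such that, starting from the unit ball, Alice can force Bob to pick a ball of radius in $[c_P,\frac12]$ on which $|P|\ge c_P$.
\end{lemma}

\begin{proof}
If $P$ is constant, she waits for the first ball of radius at most $\frac12$. Otherwise, by induction on the degree, she reaches a ball of radius in $[c',\frac12]$ on which $|\nabla P|\ge c'$, where $c'$ depends only on $P$ and $\beta$. Choose $C\ge1$ such that, within the unit ball, $P(y)$ differs from its affine approximation at $y_0$ by at most $C|y-y_0|^2$. Alice waits for the first ball of radius $\rho\le\rho_0:=\beta c'/(2C)$. Then $\rho\ge\beta\rho_0$. She removes the $\beta\rho$-neighborhood of the zero set of the affine approximation at its center. On the next ball, $|P|\ge c'\beta\rho-C\rho^2\ge c'\beta^2\rho_0/2$.
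\end{proof}

\begin{proof}[Proof of Proposition \ref{P:game}]
By waiting, Alice may assume that the game is played in a compact ball at all of whose points the nondegeneracy condition holds with the same $l$. Let $\psi$ lie in the unit sphere of $\cF$. By compactness, its Taylor polynomial of degree $l$ at any point of this ball has a coefficient of size $\gg1$. On a ball of radius $\rho$ about that point, this polynomial therefore has norm $\gg\rho^l$, while the remainder is uniformly $o(\rho^l)$. So for every $\epsilon>0$ and all sufficiently small balls $B$,
\begin{equation}\label{E:approx}
\min_{\deg P\le l}|\psi-P|_B\le\epsilon|\psi|_B\qquad(\psi\in\cF).
\end{equation}

The polynomials of degree at most $l$ whose norm on the unit ball lies in $[\frac12,\frac32]$ form a compact set. Choose $P_1,\ldots,P_h$ in this set so that each of its elements is within $c_{P_j}/4$ of some $P_j$, and let $c_1=\min_jc_{P_j}$. By compactness and scaling, there is $c_2\in(0,1)$ such that
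$$|P|_{B'}\ge c_2|P|_B,\qquad|PP'|_B\ge c_2|P|_B|P'|_B$$
for polynomials of degree at most $l$ and balls $B'\subset B$ whose radii have ratio at least $c_1$. Fix $\epsilon\le c_1/4$ so small that \eqref{E:approx} gives the same inequalities for $\cF$ with $c_2/2$ in place of $c_2$. Alice waits for a ball $B_0$ such that $f(B_0)$ has diameter at most $1$ and \eqref{E:approx} holds for all $B\subset B_0$. Put $c=\min\{c_1/2,c_2/2,1/h\}$, choose $\sigma\in(0,1)$ with $(1-c)c^{-\sigma}\le1-c/2$, and let $\epsilon_0=c^{1+\sigma}/2$.

Call $(s/|\psi|_{B_n})^\sigma$ the \emph{cost} of $(\psi,s)$ at $B_n$. A demand is open from the time it is listed until Alice closes it. She maintains the condition that the open demands have total cost at most $c^\sigma$ at $B_n$. This holds for $n=0$.

Suppose it holds for $n$, and identify $B_n$ with the unit ball. For every open demand, $\psi/|\psi|_{B_n}$ is within $c_{P_j}/2$ of some $P_j$. One value of $j$ accounts for a proportion at least $c$ of the total cost. Alice applies Lemma \ref{L:poly} to this $P_j$ and calls the resulting ball $B_{n+1}$. Then \eqref{E:good} holds. The demands belonging to $j$ satisfy $|\psi|\ge c|\psi|_{B_n}\ge s$ on $B_{n+1}$, so they are met, and she closes them. The other demands, together with the next list, have cost at $B_{n+1}$ at most
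$$(1-c)c^{-\sigma}c^\sigma+\epsilon_0\le c^\sigma.$$
Finally, a demand which is never closed satisfies $|\psi|_{B_n}\ge s$ for all large $n$. It is met by continuity.
\end{proof}

\section{The winning strategy}\label{S:3}

Let $\omega=\min_ir_i$ and $S_t=\mathrm{diag}(e^{-r_1t},\ldots,e^{-r_dt})$. For $x\in\RR^d$, define $g_{t,x}\in\mathrm{SL}_{d+1}(\RR)$ by
$$g_{t,x}v=(e^tv(x),S_ta),\qquad v=(a_0,a).$$
Let $\lambda(t,x)$ be the length of a shortest nonzero vector of $g_{t,x}\ZZ^{d+1}$. By Minkowski's theorem, $\lambda(t,x)\ll1$. Norms of vectors and multivectors are Euclidean.

For a rational subspace $W\subset\RR^{d+1}$ of dimension $k$, let $\bw$ be the exterior product of a basis of $W\cap\ZZ^{d+1}$, with $\bw=1$ if $W=0$. We call $W$ \emph{proper} if $k\le d$. Write $\bw=e_0\wedge\bp+\bq$, where $e_0=(1,0)$, $\bp\in\bigwedge^{k-1}\ZZ^d$ and $\bq\in\bigwedge^k\ZZ^d$. If $\iota_x$ denotes contraction with $x$, then
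\begin{equation}\label{E:wedge}
g_{t,x}\bw=e^te_0\wedge S_t(\bp+\iota_x\bq)+S_t\bq.
\end{equation}
The two terms are orthogonal, and their sum is an affine function of $x$. If $\bq\ne0$, then $v\mapsto a$ is injective on $W$ and $\bq$ is the exterior product of a basis of the image of $W\cap\ZZ^{d+1}$. For $s\ge0$ and $u\in\bigwedge^j\RR^d$ we have
\begin{equation}\label{E:scale}
|S_{-s}u|\le e^s|u|,\qquad\text{and}\qquad|S_{-s}u|\le e^{(1-\omega)s}|u|\quad\text{if } j<d.
\end{equation}

Let $B\subset\Omega$ be a closed ball such that $f(B)$ has diameter at most $1$. For $t\ge0$, put
$$F_{t,B}(W)=\log\max_{x\in f(B)}|g_{t,x}\bw|,\qquad D(t,B)=-\min_WF_{t,B}(W).$$
The minimum is over all rational subspaces. It is attained by discreteness, and $D\ge0$ because $F_{t,B}(0)=F_{t,B}(\RR^{d+1})=0$. Pairing with a suitable unit multivector, we find for each $W$ a function $\psi_W\in\cF$ such that
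\begin{equation}\label{E:psi}
|\psi_W(y)|\le|g_{t,f(y)}\bw|\quad(y\in\Omega),\qquad|\psi_W|_B=e^{F_{t,B}(W)}.
\end{equation}
When $f$ is an isometric parametrization of $L$ and $f(B)=K$, we write $F_{t,K}$, $D(t,K)$ and so on. By the equivalence of norms on $\cF$, we have $F_{t,B}=F_{t,K}+O_{f,B}(1)$, uniformly in $t$ and $W$.

Write $\osc_B\psi=\max_B\psi-\min_B\psi$, and define $T(B)\ge0$ by
\begin{equation}\label{E:T}
\max_{1\le i\le d}e^{(1+r_i)T(B)}\osc_Bf_i=1.
\end{equation}
For $t\ge T(B)$, let
\begin{align*}
E(t,B)&=\sup_{T(B)\le t'\le t}\big(\omega(t-t')-D(t',B)\big),\\
M(t,B)&=E(t,B)+2D(t,B).
\end{align*}
The number $M$ will be Alice's margin of safety. Clearly $-D\le E\le t$, so $M\ge D\ge0$. When $B$ shrinks, $T$ and $D$ do not decrease, and hence $E$ does not increase. For $0\le\alpha\le\frac12$ it follows that
\begin{equation}\label{E:mono}
\alpha M-D=\alpha E-(1-2\alpha)D\quad\text{does not increase when $B$ shrinks.}
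\end{equation}

\begin{lemma}\label{L:sum}
For $\alpha>0$, the sum $\sum_{t\in\ZZ,\,t\ge T(B)}e^{-\alpha M(t,B)}$ is bounded in terms of $\alpha$ and $\omega$ only.
\end{lemma}

\begin{proof}
Suppose that $T(B)\le t'<t$ and that $M\le h$ at both times. Then $D(t',B)\le h$, so $h\ge E(t,B)\ge\omega(t-t')-h$. Thus at most $1+2h/\omega$ integers $t$ satisfy $M(t,B)\le h$, and the lemma follows.
\end{proof}

The geometric input is the following proposition, whose proof is postponed to Section \ref{S:4}.

\begin{proposition}\label{P:span}
Let $t\ge T(B)$, and let $W,W'$ be proper rational subspaces with $W+W'=\RR^{d+1}$. Then
$$\max\{F_{t,B}(W),F_{t,B}(W')\}+D(t,B)\ge\tfrac13M(t,B)-1.$$
\end{proposition}

We use it to prove the statement from which all three theorems are derived.

\begin{proposition}\label{P:main}
Let $V_0,V_1,\ldots$ be subspaces of $\RR^{d+1}$ and let $0<\delta\le1$. Suppose that
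\begin{equation}\label{E:growth}
F_{t,K}(W)\ge\delta t-O(1)
\end{equation}
uniformly for integers $t\ge0$ and proper rational $W\not\subset V_t$. Put $\eta=3^{-d-1}\delta$. Then
$$Y=\{x\in L:\inf_{t\in\ZZ_{\ge0}}\ \inf_{v\in\ZZ^{d+1}\setminus V_t}\lambda(t,x)^\eta\,|g_{t,x}v|>0\}$$
is HAW along $L$.
\end{proposition}

\begin{proof}
Alice plays as in Proposition \ref{P:game}. Put $J=\log(1/c)$.

\textbf{Step 1.} We specify the demands. Let $\eta_k=3^{k-d-2}\delta$ for $0\le k\le d$. Then $\eta_1=\eta$ and
\begin{equation}\label{E:eta}
\eta_k+\eta_0\le\delta/3\quad(k\le d),\qquad\eta_{k+1}\ge2(\eta_k+\eta_0)\quad(1\le k<d).
\end{equation}
Given an integer $t\ge0$, call $W$ \emph{admissible} if it is rational, proper and not contained in $V_t$. By \eqref{E:growth} there is $C_0\ge0$ such that $F_{t,B_0}(W)\ge\delta t-C_0$ for all $t$ and all admissible $W$. By Lemma \ref{L:sum} there is $C_1\ge0$ such that
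$$d\,e^{-\sigma C_1}\sum_{t\in\ZZ,\,t\ge T(B)}e^{-\sigma\eta_0M(t,B)}\le\epsilon_0\qquad\text{for all }B\subset B_0.$$
Let $C_2=C_0+2C_1+3J+1$.

For an integer $t\ge T(B_n)$, we suppress $t$ and write $F_n,D_n,M_n$ for the values at $(t,B_n)$. For $1\le k\le d$, define
$$b_{n,k}=\eta_kM_n-D_n-C_2,\qquad\Delta_n=\eta_0M_n+C_1.$$
By \eqref{E:mono}, both $b_{n,k}$ and $b_{n,k}+\Delta_n$ are nonincreasing in $n$. An admissible $W$ of dimension $k$ is \emph{dangerous} at $(t,B_n)$ if
$$F_n(W)<b_{n,k}+\Delta_n+J.$$
On reaching $B_n$, Alice considers all integers $t\ge T(B_n)$ and $1\le k\le d$. If exactly one $W$ of dimension $k$ is dangerous at $(t,B_n)$, she lists the demand $(\psi_W,e^{F_n(W)-\Delta_n})$, where $\psi_W$ is given by \eqref{E:psi} for $(t,B_n)$. Its cost is $e^{-\sigma\Delta_n}$, so \eqref{E:cost} holds by the choice of $C_1$. Hence all demands are met. Let $y$ be the outcome and $x=f(y)$.

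We claim that whenever $t\ge T(B_n)$,
\begin{equation}\label{E:barrier}
F_n(W)\ge b_{n,\dim W}\quad\text{for every admissible }W.
\end{equation}

\textbf{Step 2.} We show that if \eqref{E:barrier} holds at $(t,B_n)$, then at most one subspace of each dimension is dangerous there. Suppose that $W\ne W'$ are dangerous and have dimension $k$. Then
\begin{equation}\label{E:two}
\max\{F_n(W),F_n(W')\}+D_n<(\eta_k+\eta_0)M_n-C_2+C_1+J.
\end{equation}
The right side is at most $\frac13M_n-1$. By Proposition \ref{P:span}, $W+W'$ is proper. It is therefore admissible, of dimension at least $k+1$.

At every point of $f(B_n)$, the product of the covolumes attached to $W\cap W'$ and $W+W'$ is at most the product of those attached to $W$ and $W'$ (see Lemma \ref{L:angle}). By \eqref{E:psi} and \eqref{E:good}, this gives
\begin{equation}\label{E:submod}
F_n(W\cap W')+F_n(W+W')\le F_n(W)+F_n(W')+J.
\end{equation}
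Now $F_n(W\cap W')+D_n\ge0$ by the definition of $D_n$. Applying \eqref{E:barrier} to $W+W'$ and using \eqref{E:two}, we obtain
$$\eta_{k+1}M_n-C_2<2(\eta_k+\eta_0)M_n-2C_2+2C_1+3J.$$
This contradicts \eqref{E:eta} and the choice of $C_2$.

\textbf{Step 3.} We fix $t$ and prove \eqref{E:barrier} by induction on $n$. Let $W$ be admissible of dimension $k$. Since $E\le t$ and $D\ge0$,
$$b_{0,k}+\Delta_0\le\delta t+C_1-C_2\le F_0(W).$$
This settles the case $n=0$. Suppose that \eqref{E:barrier} holds for all indices less than $n$, but $F_n(W)<b_{n,k}$. Then there is $j$ with $0\le j<n$ such that
$$F_j(W)\ge b_{j,k}+\Delta_j,\qquad F_{j+1}(W)<b_{j+1,k}+\Delta_{j+1}.$$
By \eqref{E:psi} and \eqref{E:good}, $F_j(W)\le F_{j+1}(W)+J<b_{j,k}+\Delta_j+J$. So $W$ is dangerous at $(t,B_j)$, and by Step 2 Alice listed a demand for it. That demand is met at $y\in B_n$. Hence
$$F_n(W)\ge F_j(W)-\Delta_j\ge b_{j,k}\ge b_{n,k},$$
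a contradiction.

\textbf{Step 4.} We show that $x\in Y$. Since $\osc_Bf_i=2\min_{b\in\RR}|f_i-b|_B$, \eqref{E:good} gives $\osc_{B_{n+1}}f_i\ge c\osc_{B_n}f_i$. Therefore
\begin{equation}\label{E:gap}
T(B_{n+1})\le T(B_n)+J.
\end{equation}
Also $T(B_n)\to\infty$. The finitely many $t<T(B_0)$ may be ignored. For any other integer $t$, choose $n$ with $T(B_n)\le t\le T(B_n)+J$. For $x'\in f(B_n)$, the matrix $g_{t,x'}g_{t,x}^{-1}$ differs from the identity only in the entries $e^{(1+r_i)t}(x_i'-x_i)$, which are at most $e^{2J}$ in absolute value. Its norm is thus at most $C_3=1+de^{2J}$. Consequently, if $U$ is a rational subspace and $v\in\ZZ^{d+1}\setminus U$, then
\begin{equation}\label{E:add}
F_n(U+\RR v)\le F_n(U)+\log(C_3|g_{t,x}v|).
\end{equation}
Taking $U=0$, we get
\begin{equation}\label{E:lambda}
C_3\lambda(t,x)\ge e^{-D_n}.
\end{equation}
Moreover, every rational $W\not\subset V_t$ satisfies
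\begin{equation}\label{E:excess}
F_n(W)+D_n\ge\eta D_n-C_2.
\end{equation}
This is trivial for $W=\RR^{d+1}$, and otherwise follows from \eqref{E:barrier} and $M_n\ge D_n$.

Now choose $U$ with $F_n(U)=-D_n$, and let $v\in\ZZ^{d+1}\setminus V_t$. If $v\notin U$, then \eqref{E:add} and \eqref{E:excess} give $C_3|g_{t,x}v|\ge e^{\eta D_n-C_2}$. If $v\in U$, then \eqref{E:excess} applied to $U$ gives $D_n\le C_2/\eta$, and $C_3|g_{t,x}v|\ge e^{-D_n}$ by \eqref{E:lambda}. In both cases
$$|g_{t,x}v|\gg e^{\eta D_n}\gg\lambda(t,x)^{-\eta},$$
with constants independent of $t$ and $v$. So $x\in Y$.
\end{proof}

We record what membership in $Y$ says about the values of forms. Let $x\in Y$. Since $\lambda\ll1$, there is $c'>0$ such that $|g_{t,x}v|\ge c'$ for all integers $t\ge0$ and all $v\in\ZZ^{d+1}\setminus V_t$. Choose $t_0\in\NN$ with $\sqrt d\,e^{-\omega t_0}\le c'/2$. For an integer form $v$ with $a\ne0$, put $t(v)=\lceil\log H(v)\rceil+t_0$. Then $e^{t(v)}\asymp_x H(v)$ and $|S_{t(v)}a|\le c'/2$. Hence
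\begin{equation}\label{E:dani}
H(v)|v(x)|\gg_x1\qquad\text{whenever }v\notin V_{t(v)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $L_0$ be the direction of $L$, and fix a basis of $L_0$ consisting of integer vectors. The forms constant on $L$ make up the space $V=\RR\times L_0^\perp$. By Proposition \ref{P:main} and \eqref{E:dani}, it is enough to check \eqref{E:growth} with $V_t=V$ and $\delta=\omega$.

Let $W\not\subset V$ be proper and rational. If $\bq=0$, then $\bp$ is a nonzero integer multivector of degree less than $d$, so $|g_{t,x}\bw|\ge e^{\omega t}$ by \eqref{E:wedge} and \eqref{E:scale}. If $\bq\ne0$, then $\bq$ represents a subspace not contained in $L_0^\perp$. So $\iota_z\bq$ is a nonzero integer multivector for some $z$ in our basis. For $x\in L$ it follows that
$$|g_{t,x+z}\bw-g_{t,x}\bw|=e^t|S_t\iota_z\bq|\ge e^{\omega t}.$$
As $g_{t,x}\bw$ is affine in $x$, its maximal length on $K$ is $\gg e^{\omega t}$.
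\end{proof}

\section{Proof of Proposition \ref{P:span}}\label{S:4}

We denote by $\pi_X$ the orthogonal projection onto a subspace $X$. The first inequality of the next lemma is classical.

\begin{lemma}\label{L:angle}
Let $\Lambda\subset\RR^{d+1}$ be a unimodular lattice, and let $X,X'$ be subspaces spanned by vectors of $\Lambda$. Write $\cov X$ for the covolume of $\Lambda\cap X$ in $X$. Then
$$\cov(X\cap X')\cov(X+X')\le\cov X\cov X'.$$
If $X+X'=\RR^{d+1}$, then for every unit vector $\zeta$,
$$\cov(X\cap X')\le\cov X\cov X'\,(|\pi_X\zeta|+|\pi_{X'}\zeta|).$$
\end{lemma}

\begin{proof}
Let $Z,Z'$ be the orthogonal complements of $X\cap X'$ in $X,X'$. Let $s\in(0,1]$ be the volume spanned by an orthonormal basis of $Z$ together with an orthonormal basis of $Z'$. The sublattice $(\Lambda\cap X)+(\Lambda\cap X')$ of $\Lambda\cap(X+X')$ has covolume $s\cov X\cov X'/\cov(X\cap X')$. Thus
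$$\cov(X\cap X')\cov(X+X')\le s\cov X\cov X'.$$
It remains to show that $s\le|\pi_X\zeta|+|\pi_{X'}\zeta|$ when $X+X'=\RR^{d+1}$. Write $\zeta=u+z+z'$ with $u\in X\cap X'$, $z\in Z$, $z'\in Z'$. The distance from $z$ to $Z'$ is at least $s|z|$, and symmetrically. So $|z|,|z'|\le|z+z'|/s$. Since $u$ is orthogonal to $z$ and $z'$, both $u+z\in X$ and $z'\in X'$ have length at most $1/s$. Therefore
\[1=\langle\zeta,u+z\rangle+\langle\zeta,z'\rangle\le(|\pi_X\zeta|+|\pi_{X'}\zeta|)/s.\qedhere\]
\end{proof}

The next lemma says that all proper subspaces of small covolume are almost orthogonal to a single vector.

\begin{lemma}\label{L:flat}
Let $t\ge T(B)$. There is a unit vector $\zeta$ such that for every proper rational $W\ne0$ and every $x\in f(B)$,
$$|\pi_{g_{t,x}W}\,\zeta|\le4e^{F_{t,B}(W)-E(t,B)}.$$
\end{lemma}

\begin{proof}
By \eqref{E:T} there are $x',x''\in f(B)$ such that $z=x'-x''$ satisfies $e^{(1+r_i)T(B)}|z_i|=1$ for some $i$. Put $\hat z=e^tS_{-t}z$ and $\zeta=(0,\hat z/|\hat z|)$. Then
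\begin{equation}\label{E:z}
|\hat z|\ge e^{(1+\omega)(t-T(B))}.
\end{equation}
Write $F=F_{t,B}(W)$. By \eqref{E:wedge}, $g_{t,x'}\bw-g_{t,x''}\bw=e_0\wedge\iota_{\hat z}S_t\bq$. Hence
\begin{equation}\label{E:contr}
|\iota_{\hat z}S_t\bq|\le2e^F.
\end{equation}

Let $T(B)\le t'\le t$ and $s=t-t'$. By the definition of $E$, it suffices to prove that
\begin{equation}\label{E:goal}
|\pi_{g_{t,x}W}\,\zeta|\le4e^{F-\omega s+D(t',B)}.
\end{equation}
Since $W$ is proper, \eqref{E:wedge} and \eqref{E:scale} give
$$e^{-D(t',B)}\le e^{F_{t',B}(W)}\le e^{F-\omega s}+e^s|S_t\bq|.$$
If $e^{F-\omega s}\ge\frac12e^{-D(t',B)}$, then the right side of \eqref{E:goal} exceeds $1$, and we are done. Otherwise
\begin{equation}\label{E:q}
|S_t\bq|\ge\tfrac12e^{-s-D(t',B)}.
\end{equation}
In this case $S_t\bq$ represents the projection $Z$ of $g_{t,x}W$ to $e_0^\perp$. As $\zeta\in e_0^\perp$ and projection does not increase lengths,
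$$|\pi_{g_{t,x}W}\,\zeta|\le|\pi_Z\zeta|=\frac{|\iota_{\hat z}S_t\bq|}{|\hat z|\,|S_t\bq|}.$$
Now \eqref{E:goal} follows from \eqref{E:z}, \eqref{E:contr}, \eqref{E:q} and $t-T(B)\ge s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:span}]
Let $F=\max\{F_{t,B}(W),F_{t,B}(W')\}$. There is $x\in f(B)$ for which $g_{t,x}(W\cap W'\cap\ZZ^{d+1})$ has covolume at least $e^{-D}$. Lemmas \ref{L:angle} and \ref{L:flat}, applied to $g_{t,x}\ZZ^{d+1}$, give $e^{-D}\le8e^{3F-E}$. Thus $3(F+D)\ge E+2D-\log8\ge M-3$.
\end{proof}

\section{Proof of Theorem \ref{T:inhom}}\label{S:5}

Let $V$ be the space of forms constant on $L$, and let $Y$ be the set of Proposition \ref{P:main} with $V_t=V$ and $\delta=\omega$. We saw in the proof of Theorem \ref{T:main} that $Y$ is HAW along $L$. The lattice dual to $g_{t,x}\ZZ^{d+1}$ is
$$\Lambda^*_{t,x}=\{(e^{-t}q,S_{-t}(p-qx)):q\in\ZZ,\ p\in\ZZ^d\}.$$
Put $\xi_t=(0,-S_{-t}\gamma)$, so that $\langle\xi_t,g_{t,x}v\rangle=-a\cdot\gamma$. Also put
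$$R_t(x;p,q)=\max_{1\le i\le d}e^{r_it}|qx_i-p_i-\gamma_i|.$$

\begin{proof}[Proof of Theorem \ref{T:inhom}]
\textbf{Step 1.} Suppose that $\inf\kappa=0$. We show that $Y\cap\Bad_\gamma(\br)=\emptyset$. Changing $t$ by at most $1$ changes $\kappa(t)$ by a factor at most $e$, and $\kappa(t)\ge e^{-t}$. So $\kappa(t)\to0$ along a sequence of integers $t\to\infty$. All limits in this step are taken along that sequence.

Let $x\in Y$. Then $\lambda(t,x)\to0$, and the definition of $Y$ shows that the minimum of $|g_{t,x}v|$ over $v\in\ZZ^{d+1}\setminus V$ tends to infinity. The forms in $V$ are controlled by $\kappa(t)$. Hence
$$\epsilon_t:=\sup_{v\in\ZZ^{d+1}\setminus\{0\}}\frac{\|a\cdot\gamma\|}{|g_{t,x}v|}\to0.$$
We now use Khintchine's transference argument. Take a basis $u_0,\ldots,u_d$ of $g_{t,x}\ZZ^{d+1}$ with $\prod|u_j|\ll_d1$. The dual basis satisfies $|u_j^*|\ll_d|u_j|^{-1}$. Rounding the coefficients in $\xi_t=\sum\langle\xi_t,u_j\rangle u_j^*$ produces a point of $\Lambda_{t,x}^*$ within $O(\epsilon_t)$ of $\xi_t$. That is, there are $p,q$ with
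$$|q|\ll\epsilon_te^t,\qquad R_t(x;p,q)\ll\epsilon_t.$$
If $\gamma\notin\ZZ^d$, then $q\ne0$ for large $t$, and so $x\notin\Bad_\gamma(\br)$. If $\gamma\in\ZZ^d$, then $\Bad_\gamma(\br)=\Bad(\br)$. This set does not contain $x$, because a nonzero integer form with $|g_{t,x}v|<1$ has $a\ne0$ and $H(v)|v(x)|\le|g_{t,x}v|$.

\textbf{Step 2.} From now on, suppose that $\kappa(t)\ge2\kappa_0$ for all $t\ge0$, where $0<\kappa_0\le1$. The sets
$$Q_t=\{q\in\ZZ:\kappa_0e^{t-2}\le|q|<\kappa_0e^{t-1}\},\qquad t=0,1,2,\ldots,$$
cover $\ZZ\setminus\{0\}$. Thus $x\in\Bad_\gamma(\br)$ provided that
\begin{equation}\label{E:R}
\inf\{R_t(x;p,q):t\in\ZZ_{\ge0},\ q\in Q_t,\ p\in\ZZ^d\}>0.
\end{equation}
Call an integer $t\ge0$ \emph{safe} if $\|a\cdot\gamma\|\ge\kappa_0N_t(v)$ for some nonzero $v\in V\cap\ZZ^{d+1}$. For $x\in L$ we have
$$a\cdot\gamma\equiv qv(L)-a\cdot(qx-p-\gamma)\pmod 1.$$
For safe $t$ and $q\in Q_t$, this gives $\kappa_0\le\kappa_0/e+dR_t(x;p,q)$. So only the unsafe $t$ matter in \eqref{E:R}.

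If $t$ is unsafe, then $N_t(v)\ge\kappa_0$ for all nonzero $v\in V\cap\ZZ^{d+1}$. Hence for $x\in Y$, the numbers $\lambda(t,x)$ with $t$ unsafe are bounded away from zero. By Mahler's compactness criterion, the same is true for the dual lattices. Thus $Y\subset\bigcup_{j\ge1}Z_j$, where $Z_j$ is the set of $x\in L$ such that $\Lambda^*_{t,x}$ has no nonzero vector shorter than $1/j$ for any unsafe $t$. By the countable intersection property, it remains to prove that $\Bad_\gamma(\br)\cup(L\setminus Z_j)$ is HAW along $L$ for each $j$.

\textbf{Step 3.} We pass from the homogeneous to the inhomogeneous problem by taking differences, in the spirit of \cite{ABV,DS1}. Alice plays as in Proposition \ref{P:game}, and $J=\log(1/c)$. If $f(B_n)$ misses $Z_j$, she makes no demands at $B_n$. Otherwise take $x'\in f(B_n)\cap Z_j$. Consider the triples $(t,p,q)$ such that $t$ is unsafe,
$$T(B_n)\le t\le T(B_n)+J,\qquad q\in Q_t,\qquad\min_{x\in f(B_n)}R_t(x;p,q)\le1.$$
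By \eqref{E:T}, they satisfy $R_t(x';p,q)\le1+e^{2J}$. The corresponding points of $\Lambda^*_{t,x'}$ are therefore within a bounded distance of $\xi_t$, and they are $1/j$-separated. So the number of triples is bounded in terms of $d$, $j$ and $J$.

Let $i$ attain the maximum in \eqref{E:T} for $B_n$. For each triple, the function $\psi=qf_i-p_i-\gamma_i\in\cF$ satisfies
$$|\psi|_{B_n}\ge\tfrac12|q|\osc_{B_n}f_i\ge\tfrac12\kappa_0e^{-2}e^{-r_it}.$$
Alice lists the demand $(\psi,se^{-r_it})$. For $n=0$ she does the same for the finitely many triples defined with $0\le t<T(B_0)$. If the constant $s\in(0,1)$ is small enough, then \eqref{E:cost} holds for all $n$.

Let $y$ be the outcome, and suppose that $x=f(y)\in Z_j$. By \eqref{E:gap}, every unsafe $t$ has been treated at some stage. Hence $R_t(x;p,q)\ge s$ for all unsafe $t$, all $q\in Q_t$ and all $p$. This proves \eqref{E:R}.
\end{proof}

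\begin{proof}[Proof of Corollary \ref{C:inhom}]
The integer forms constant on $\{\theta\}\times\RR^{d-1}$ are $v=(-p,q,0,\ldots,0)$, and $N_t(v)=\max\{e^t|q\theta-p|,e^{-r_1t}|q|\}$. We show that \eqref{E:coprime} is equivalent to $\inf\kappa>0$. Let $0<\epsilon<1$.

Suppose that $\kappa(t)\le\epsilon$. A form minimizing $N_t$ is primitive and has $q\ne0$. It satisfies $|q|^{1/r_1}|q\theta-p|\le\epsilon$ and $\|q\gamma_1\|\le\epsilon^2$.

Conversely, suppose that the maximum in \eqref{E:coprime} is at most $\epsilon^{1+1/r_1}$ for some coprime $p,q$. Choose $t\ge0$ with $e^{-r_1t}q=\epsilon$. Then $N_t(v)=\epsilon$ and $\|q\gamma_1\|\le\epsilon^2$. So the multiples of $v$ contribute at most $\epsilon$ to the supremum in $\kappa(t)$. Any other form $v'=(-p',q',0,\ldots,0)$ satisfies $1\le|pq'-p'q|\le2N_t(v)N_t(v')$, and so it also contributes at most $\epsilon$. Thus $\kappa(t)\le2\epsilon$.
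\end{proof}

\section{Arbitrary directions}\label{S:6}

We shall use the following remark several times. If $\cV$ is closed under taking positive integer multiples, then to prove that $\inf_{\cV}H(v)|v(x)|>0$ it suffices to consider forms with $H(v)$ large. Indeed, a lower bound for these shows that no form in $\cV$ vanishes at $x$, and only finitely many integer forms have bounded $H(v)$ and $|v(x)|\le1$. The same applies with $|v|_L$ in place of $|v(x)|$.

The next lemma passes from subspaces to single forms. A related argument appears in \cite[Section 3]{DS2}.

\begin{lemma}\label{L:res}
Assume \eqref{E:nec}. There is a constant $C$ such that for every $t\ge0$ and every proper rational $W\ne0$ with $F_{t,K}(W)<\omega t$, we have $F_{t,K}(W)\ge-C$ and
$$e^t|v|_L\le e^{(1+1/\omega)(F_{t,K}(W)+C)}|S_ta|\qquad(v\in W).$$
\end{lemma}

\begin{proof}
Separating the cases $a=0$, $1\le H(v)<e^s$ and $H(v)\ge e^s$, we see from \eqref{E:nec} that
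\begin{equation}\label{E:rank1}
\max_{x\in K}|g_{s,x}v|\gg1\qquad(s\ge0,\ v\in\ZZ^{d+1}\setminus\{0\}).
\end{equation}
As in the proof of Theorem \ref{T:main}, the assumption $F_{t,K}(W)<\omega t$ implies $\bq\ne0$. Put
$$A(s)=\log|S_s\bq|,\qquad G(s)=\log\max_{x\in K}e^s|S_s(\bp+\iota_x\bq)|\in[-\infty,\infty).$$
The projection of $g_{s,x}W$ to $e_0^\perp$ has singular values at most $1$, and their product is $|S_s\bq|/|g_{s,x}\bw|$. Hence
\begin{equation}\label{E:graph}
\max_{x\in K}|g_{s,x}v|\le e^{F_{s,K}(W)-A(s)}|S_sa|\qquad(v\in W).
\end{equation}
If $G(s)\le A(s)$, then $e^{F_{s,K}(W)-A(s)}\le\sqrt2$. In that case \eqref{E:rank1} and \eqref{E:graph} show that all nonzero vectors of the lattice $\{S_sa:v\in W\cap\ZZ^{d+1}\}$ have length $\gg1$. Its covolume is $e^{A(s)}$, so Minkowski's theorem gives $A(s)\ge-C$ for a constant $C\ge0$.

Let $t'$ be the largest $s\in[0,t]$ with $G(s)\le A(s)$, and let $t'=0$ if there is none. Since $A(0)\ge0$, we have $A(t')\ge-C$ in either case. If $t'=t$, then $F_{t,K}(W)\ge A(t)\ge-C$. If $t'<t$, then $G(t')\ge A(t')$, and \eqref{E:scale} gives $G(t)\ge G(t')+\omega(t-t')$. So in all cases
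$$F_{t,K}(W)\ge\omega(t-t')-C\ge-C.$$
By \eqref{E:scale} again, $A(t)\ge-C-(t-t')\ge-C-(F_{t,K}(W)+C)/\omega$. Now apply \eqref{E:graph} with $s=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
By Lemma \ref{L:res}, $D(t,K)$ is bounded. Hence $M(t,K)\ge\omega t-O(1)$. Let $\delta=3^{-d}\epsilon\omega/4$. For each integer $t\ge0$, let $V_t$ be a proper rational subspace of largest possible dimension such that
$$F_{t,K}(V_t)\le3^{\dim V_t}\delta t.$$
The zero subspace satisfies this inequality, so $V_t$ exists.

We check \eqref{E:growth}. Since $D(t,K)$ is bounded, we may assume that $t$ is large. Suppose that $W\not\subset V_t$ is proper and $F_{t,K}(W)<\delta t$. As $3^d\delta<\omega/3$, Proposition \ref{P:span} shows that $W+V_t$ is proper. The inequality \eqref{E:submod} holds for $F_{t,K}$ with some constant in place of $J$, because the product inequality in \eqref{E:good} holds for affine functions on $K$ with some $c>0$. Thus
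$$F_{t,K}(W+V_t)\le(3^{\dim V_t}+1)\delta t+O(1)\le3^{\dim V_t+1}\delta t.$$
This contradicts the choice of $V_t$.

So the set $Y$ of Proposition \ref{P:main} is HAW along $L$. Let $x\in Y$, and let $v$ be an integer form with $a\ne0$. If $v\in V_{t(v)}$, then Lemma \ref{L:res} gives
$$|v|_L\ll_xH(v)^{-1+(1+1/\omega)3^d\delta}\le H(v)^{-1+\epsilon/2}.$$
This is impossible if $v\in\cV_\epsilon$ and $H(v)$ is large. By \eqref{E:dani} and the opening remark, $x\in\Bad(\br\,|\,\cV_\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:alg}]
We use Schmidt's theorem \cite[Theorem 2]{Sc3} in the following form. If $1,\alpha_1,\ldots,\alpha_j$ are real algebraic numbers, linearly independent over $\QQ$, and $\epsilon>0$, then every nonzero $(b_0,\ldots,b_j)\in\ZZ^{j+1}$ satisfies
$$|b_0+b_1\alpha_1+\cdots+b_j\alpha_j|\gg\prod_{i=1}^j\max\{1,|b_i|\}^{-1-\epsilon}.$$

Order the coordinates so that $r_1\ge\cdots\ge r_d$, and fix an algebraic basis of the direction of $L$. If an integer form $v$ is not constant on $L$, then $|v|_L\gg|a\cdot z|>0$ for some $z$ in this basis. Let $I$ be the set of $i$ such that $z_i$ is not in the $\QQ$-span of $z_1,\ldots,z_{i-1}$. Each $z_j$ is a rational combination of the $z_i$ with $i\in I$ and $i\le j$. So for some $h\in\NN$ depending only on $z$,
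$$h\,a\cdot z=\sum_{i\in I}b_iz_i,\qquad b_i\in\ZZ,\qquad|b_i|\ll\max_{j\ge i}|a_j|\le H(v)^{r_i}.$$
Divide by one of the $z_i$ with $i\in I$, and apply Schmidt's theorem with $\epsilon=\omega/2$. We get
$$|v|_L\gg H(v)^{-(1-\omega)(1+\omega/2)}\ge H(v)^{-1+\omega/2}.$$
Thus $v\in\cV_{\omega/4}$ once $H(v)$ is large. If \eqref{E:nec} holds, it takes care of the forms constant on $L$, and so $L\cap\Bad(\br\,|\,\cV_{\omega/4})\subset\Bad(\br)$. Theorem \ref{T:general} now applies. The necessity of \eqref{E:nec} was noted in the introduction.
\end{proof}

We finish by showing that Corollary \ref{C:alg} does not extend to all directions.

\begin{proposition}\label{P:example}
There is $\theta=(\theta',\theta'')\in\RR^2$ such that the set
$$\{x\in\RR:(x,\theta'+\theta''x)\in\Bad(\tfrac12,\tfrac12)\}$$
is disjoint from $[0,1]$ and is HAW in $\RR\setminus[0,1]$.
\end{proposition}

\begin{proof}
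Let $(x_j)$ be a dense sequence of rationals in $[0,1]$ such that $x_j$ has denominator at most $j$. We construct primitive vectors $(p_j,q_j)\in\ZZ^2\times\NN$, starting from any one with $q_1=10$. Put $\theta_j=p_j/q_j$. The map $(p,q)\mapsto p-q\theta_j$ on $\ZZ^3$ has kernel $\ZZ(p_j,q_j)$. Its image is a lattice $\Gamma_j$ of covolume $1/q_j$, and $\ZZ^2\subset\Gamma_j\subset q_j^{-1}\ZZ^2$. Let $u_j$ be the primitive vector of $\Gamma_j$ on the ray through $(-x_j,1)$. Then $1/q_j\le|u_j|\le2j$. Choose a preimage $(p_{j+1},q_{j+1})$ of $u_j$ with
$$|u_j|q_j^3\le q_{j+1}\le|u_j|q_j^3+q_j.$$
It is primitive, $q_{j+1}\ge q_j^2$, and $\theta_{j+1}-\theta_j=u_j/q_{j+1}$. So $\theta_j$ converges to a point $\theta$ with
$$\theta-\theta_j=q_j^{-3}\big(u_j/|u_j|+o(1)\big).$$

Let $L$ be the line $\{(x,\theta'+\theta''x)\}$. The form $v=(-p,q)$ restricts to $(q\theta-p)\cdot(1,x)$ on $L$. Hence $|v|_L\asymp|q\theta-p|$, and $H(v)\asymp q^2$ whenever $v\ne0$ and $|q\theta-p|<1$. For $v_j=(-p_j,q_j)$ and fixed $x$,
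\begin{equation}\label{E:vj}
q_j^2\,v_j(x,\theta'+\theta''x)=\frac{x-x_j}{\sqrt{1+x_j^2}}+o(1).
\end{equation}
Therefore no point of $L$ with $x\in[0,1]$ lies in $\Bad(\frac12,\frac12)$.

Next let $v=(-p,q)\notin\cV_{1/4}$ have large $H(v)$. Up to sign, $q_j\le q<q_{j+1}$ for some large $j$, and $|q\theta-p|\ll q^{-3/2}$. Then
$$p-q\theta_j=\frac{q}{q_{j+1}}u_j+O(q^{-3/2}).$$
The determinant of this vector of $\Gamma_j$ with $u_j$ is $O(jq^{-3/2})$, which is less than $1/q_j$. So the vector equals $ku_j$ with $k\in\ZZ$, and $|k-q/q_{j+1}|\ll q_jq^{-3/2}=o(1)$. If $k\ne0$, then $q\ge q_{j+1}/2$ and $|p-q\theta_{j+1}|\ll q_{j+1}^{-3/2}$. This forces $p=q\theta_{j+1}$, which is impossible because $0<q<q_{j+1}$. Thus $k=0$, and $v$ is a multiple of $v_j$.

Since $H(v_j)|v_j|_L\asymp1$, it follows that $L$ satisfies \eqref{E:nec}. By \eqref{E:vj}, it also follows that a point of $L\cap\Bad(\br\,|\,\cV_{1/4})$ with $x\notin[0,1]$ lies in $\Bad(\br)$, where $\br=(\frac12,\frac12)$. Theorem \ref{T:general} completes the proof.
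\end{proof}

\end{document}
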